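\documentclass{article}
\usepackage{amsmath}
\newcommand{\cA}{{\cal A}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}

\begin{document}

\title{BOUNDS ON FINAL STATE INTERACTIONS IN $B\to K\pi$ WITH BROKEN $U$-SPIN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I bound rescattering in $B\to K\pi$ decays by the rates of their $U$-spin partners, with the symmetry replaced by three one-sided inequalities between moduli. Strong phases are unrestricted, and so is any symmetry breaking which enhances the partner amplitudes. I determine the allowed amplitudes exactly. If the unitarity triangle has no obtuse angle, the resulting limits are as strong as those which the same rates give with unbroken $U$-spin. Optimal bounds on the rescattering parameter and on $\gamma$ follow in closed form, as does a bound on the $CP$ asymmetry of $B^+\to K^0\pi^+$ which is linear in the $B\to KK$ rate.
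\end{abstract}

\section{Rescattering in $B\to K\pi$ decays}

The decay $B^+\to K^0\pi^+$ is dominated by a single weak phase. Its $CP$ asymmetry is therefore a null test of the Standard Model, and its rate normalizes the Fleischer--Mannel bound $\sin^2\gamma\le R$, where $R=\Gamma(B^0\to K^+\pi^-)/\Gamma(B^+\to K^0\pi^+)$~\cite{FM}. (All rates are $CP$ averaged.) Both uses are limited by a second amplitude, which final state interactions may enhance.

We write the amplitudes of a $\bar b\to\bar s$ decay and of its $\bar b\to\bar d$ partner under $U$-spin as
\begin{equation}\label{amps}
A=c+\tau R_b\,e^{i\gamma}u,\qquad
A'=-\sqrt\tau\,\bigl(c'-R_b\,e^{i\gamma}u'\bigr),
\end{equation}
where $\tau=\lambda^2/(1-\lambda^2)$ and $R_b=|V_{ud}V_{ub}/V_{cd}V_{cb}|<1$. The conjugate amplitudes $\bar A,\bar A'$ have $\gamma\to-\gamma$. The only approximation is the neglect of relative $O(\lambda^4)$ corrections to the CKM factors. The quantities $c$ and $u$ are the complete hadronic matrix elements multiplying $V_{cb}^*V_{cs}$ and $V_{ub}^*V_{us}$, up to a common constant, and they include rescattering through every intermediate state. The rescattering parameter is $\epsilon=\tau R_b|u/c|$, and the asymmetry is $\cA=(|\bar A|^2-|A|^2)/(|\bar A|^2+|A|^2)$.

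Falk~\cite{Falk}, reporting work with Kagan, Nir and Petrov~\cite{FKNP}, estimated $\epsilon\sim0.05$--$0.10$ in a Regge model and considered $0.2$ possible. With $U$-spin and the ratio $R_K=\Gamma(B^+\to K^+\overline{K^0})/\Gamma(B^+\to K^0\pi^+)$, he also obtained
\begin{gather}
\epsilon<\lambda\sqrt{R_K}+O(\lambda^2),\qquad
|\cA|<2\lambda\sqrt{R_K}+O(\lambda^3),\label{old1}\\
\sin^2\gamma<R\Bigl(1+2\lambda\sqrt{R_K(1-R)}\Bigr)+O(\lambda^2).\label{old2}
\end{gather}
We now know that $R_K\simeq\lambda^2$. The remainders in the bounds on $\epsilon$ and $\gamma$ are thus as large as the rescattering terms which were kept.

Later work removed the expansion in $\lambda$. Fleischer~\cite{F98}, building on Ref.~\cite{BFM}, solved for the rescattering amplitude using the rates and asymmetries of both modes. His method takes as input the value of $|c'/c|$ and a relation between $u/c$ and $u'/c'$. A modern application gives $\epsilon=0.03\pm0.01$~\cite{FJMV}. Related $SU(3)$ bounds appear in Refs.~\cite{Neubert,GLNQ}, and $B_s\to K^-\pi^+$ was added to the analysis of $\gamma$ in Refs.~\cite{GR,CGR}. Fleischer and Recksiegel~\cite{FR} bounded the $b\to d$ rates from below using essentially only $|c'/c|$.

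Symmetry breaking remains the weak point. The $U$-spin relation between the two asymmetries~\cite{G00} is violated already at first order~\cite{G13,GLR}. Global fits disagree with exact $SU(3)$~\cite{BBH}, and succeed when a parameterization of the breaking is supplied~\cite{Fang}. Here we ask how much of the control over rescattering survives if no equality between the two modes is assumed, even an approximate one.

\section{A one-sided replacement for $U$-spin}

\subsection{Scope and limitations}

We will not calculate a hadronic matrix element. Our results are exact consequences of one hypothesis, Eq.~(\ref{hyp}) below, which we have not derived from QCD. A bound is called \emph{optimal} if it is attained by amplitudes which obey the hypothesis and reproduce the observables used in that bound.

The gain over earlier work is a weaker assumption, together with a complete solution for what it allows. Analyses which assume equal strong phases and also use the partner asymmetry quote narrower ranges than ours, and we do not improve on those ranges when that assumption holds. Electroweak penguins are fully included in our bounds on $\epsilon$ and $\cA$. In the bounds on $\gamma$ they leave one undetermined parameter, which we display.

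\subsection{The hypothesis}

Equation~(\ref{amps}) uses CKM unitarity to eliminate the top quark. One could equally well eliminate the charm or the up quark. The three choices involve three hadronic amplitudes, $c$, $u$ and $g=u-c$, which form a triangle and are related to $c'$, $u'$ and $g'=u'-c'$ by the same symmetry. (The difference $g$ was exploited in Ref.~\cite{DMV}, where it is computed in QCD factorization.) We treat the three sides alike and assume only that
\begin{equation}\label{hyp}
\|c'\|\ge\kappa\|c\|,\qquad \|u'\|\ge\kappa\|u\|,\qquad \|g'\|\ge\kappa\|g\|
\end{equation}
for some $\kappa>0$. Exact $U$-spin gives equalities with $\kappa=1$. The choice $\kappa=0.8$ allows each side, independently, to be suppressed by up to 20\% or enhanced by any amount.

For two pseudoscalars the norm is the modulus, with phase space absorbed. More generally, $c$ and $u$ are vectors in the space of final states, and the squared norm includes the sum over spins and the integral over phase space. Our derivation covers this case too, with no need to match two Dalitz plots point by point. We take $c\ne0$ and $0<\gamma<180^\circ$.

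With $v=R_bu$ and $v'=R_bu'$, the two rates and the asymmetry are
\begin{align}
\Gamma&=\|\tau v+c\cos\gamma\|^2+\|c\|^2\sin^2\gamma,\label{rate}\\
\Gamma'/\tau&=\|v'-c'\cos\gamma\|^2+\|c'\|^2\sin^2\gamma,\label{ratep}\\
\cA&=2\tau\sin\gamma\;{\rm Im}\langle c,v\rangle/\Gamma .\label{asym}
\end{align}
Expand (\ref{ratep}) and substitute $2\,{\rm Re}\langle c',u'\rangle=\|c'\|^2+\|u'\|^2-\|g'\|^2$. The coefficients of the three squared norms are $1-R_b\cos\gamma$, $R_b(R_b-\cos\gamma)$ and $R_b\cos\gamma$. In terms of the angles of the unitarity triangle,
\begin{equation}\label{cot}
\Gamma'=\tau R_b\sin\gamma\,\bigl(\|c'\|^2\cot\beta+\|u'\|^2\cot\alpha+\|g'\|^2\cot\gamma\bigr).
\end{equation}
This is the classical cotangent form for a pair of triangles~\cite{Pedoe}. If no angle is obtuse, the partner rate increases with each side of the hadronic triangle, and lower bounds on the sides suffice. Experimentally $\alpha$ is close to $90^\circ$, a fact whose effect on $b\to d$ interference terms is familiar from $B\to\rho\gamma$~\cite{BJZ}. We therefore need the obtuse case as well.

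Since $R_b<1$, the angle $\beta$ is acute. Define
\begin{equation}
\omega=\max(90^\circ,\alpha,\gamma),\quad \nu=-\cot\omega,\quad
m=\begin{cases}R_b,&\alpha>90^\circ,\\ 0,&\gamma>90^\circ,\\ \cos\gamma,&\text{otherwise.}\end{cases}
\end{equation}
In all three cases
\begin{equation}\label{mnu}
|\cos\gamma-m|=\nu\sin\gamma,\qquad m+\nu\sin\gamma=|\cos\gamma|.
\end{equation}
We also introduce
\begin{equation}
h=\frac{\Gamma'}{\tau\kappa^2\Gamma},\qquad
x=\frac{\|c\|\sin\gamma}{\sqrt\Gamma},\qquad
b(x)=\max_{x\le\xi\le\sqrt h}\Bigl(\nu\xi+\sqrt{h-\xi^2}\Bigr).
\end{equation}
The function being maximized is concave and peaks at $x_*=\sqrt h\,|\cos\omega|$. Hence $b(x)=\nu x+\sqrt{h-x^2}$ for $x\ge x_*$, and $b(x)=\sqrt h/\sin\omega$ for $x\le x_*$.

\subsection{The allowed amplitudes}

Our main result is the following. \emph{Given $c$ and $u$, there exist partner amplitudes which obey (\ref{hyp}) and have the rate $\Gamma'$ if and only if}
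\begin{equation}\label{main}
x^2\le h\qquad\text{\emph{and}}\qquad \|v-mc\|\le\sqrt\Gamma\;b(x).
\end{equation}

To prove it, normalize $\Gamma=1$ and divide the primed amplitudes by $\kappa$. Then (\ref{hyp}) holds with $\kappa=1$, and the right side of (\ref{ratep}) equals $h$.

Suppose first that no angle is obtuse, so that $\nu=0$ and $m=\cos\gamma$. The weights in (\ref{cot}) are nonnegative, so removing the primes cannot increase the rate. This gives $h\ge\|v-mc\|^2+x^2$, which is (\ref{main}). Conversely, if this inequality holds, then $(c',u')=t\,(c,u)$ has the required rate for some $t\ge1$.

Now suppose that $\alpha$ or $\gamma$ is obtuse. Then $v-mc$ equals $R_bg$ or $R_bu$, so (\ref{hyp}) applies to it directly. Put $\xi=\|c'\|\sin\gamma$. By (\ref{hyp}) and (\ref{ratep}) we have $x\le\xi\le\sqrt h$, and
\begin{equation}
\|v-mc\|\le\|v'-mc'\|\le\|v'-c'\cos\gamma\|+\nu\xi=\sqrt{h-\xi^2}+\nu\xi\le b(x).
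\end{equation}
For the converse, let $\xi$ attain the maximum in $b(x)$. Along any fixed unit vector, take the real amplitudes
\begin{equation}\label{partner}
c'=\xi/\sin\gamma,\qquad v'=c'\cos\gamma\pm\sqrt{h-\xi^2},
\end{equation}
with the upper sign for obtuse $\alpha$ and the lower for obtuse $\gamma$. They have the right rate, with $\|c'\|\ge\|c\|$ and $v'-mc'=\pm b(x)$. This establishes two of the inequalities (\ref{hyp}). For obtuse $\alpha$, $g'$ is parallel to $c'$, and the third is
\begin{equation*}
\|u'\|=\|g'\|+\|c'\|\ge\|g\|+\|c\|\ge\|u\|.
\end{equation*}
For obtuse $\gamma$, $u'$ is antiparallel to $c'$, and the same argument applies with $u$ and $g$ exchanged. This completes the proof.

In the first case, every allowed point is also reached with a single common factor relating the two modes. \emph{Independent breaking of the three amplitudes, in modulus and in phase, then costs nothing beyond the overall factor $\kappa$.} In the second case the cost is controlled by $\nu$, which is about $0.04$ for the observed triangle.

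It is useful to express (\ref{main}) in terms of $x$ and $\cA$. Keep $\Gamma=1$ and let $W=\tau v+c\cos\gamma$, so that $\|W\|^2=1-x^2$. Write $\langle c,W\rangle/\|c\|=p+iy$. Then (\ref{asym}) gives $y=\cA/2x$, and the Schwarz inequality gives
\begin{equation}
p^2\le D\equiv1-x^2-\cA^2/4x^2 .
\end{equation}
Since $\tau(v-mc)=W-(\cos\gamma+\tau m)c$, we have
\begin{equation*}
\tau^2\|v-mc\|^2\ge1-x^2+a^2-2a\sqrt D,\qquad a\equiv\frac{|\cos\gamma+\tau m|}{\sin\gamma}\,x .
\end{equation*}
Equality holds for a single complex amplitude with $p=\pm\sqrt D$ and the appropriate sign. Therefore \emph{the pair $(x,\cA)$ is allowed if and only if}
\begin{equation}\label{region}
x^2\le h,\qquad D\ge0,\qquad \bigl(\sqrt D-a\bigr)^2+\frac{\cA^2}{4x^2}\le\tau^2b(x)^2 .
\end{equation}
The left side of the last inequality is smallest at $\cA=0$. If $\cA$ is not specified, that inequality becomes
\begin{equation}\label{xonly}
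\bigl|\sqrt{1-x^2}-a\bigr|\le\tau b(x).
\end{equation}

\subsection{The result in closed form}

Equation (\ref{xonly}) can be solved explicitly when
\begin{equation}\label{cond}
h\ge1,\qquad \tau\sqrt h\le\tfrac14,\qquad \nu\sqrt h\le\tfrac12\sin\gamma .
\end{equation}
These conditions hold in all our numerical applications. They imply $x\ge x_*$, as we now check. We have $x_*\le\nu\sqrt h\le\frac12\sin\gamma$ and $\tau b\le\tau\sqrt h\,(1+\nu)\le\frac14+\frac12\tau$. Apply the triangle inequality to $A=(1+\tau me^{i\gamma})c+\tau e^{i\gamma}(v-mc)$ and to its conjugate. This gives $1\le(1+\tau)\|c\|+\tau b$. Since $\tau<\frac14$, it follows that $\|c\|\ge\frac12$, and so $x\ge x_*$.

Now put $\sigma=\sqrt{1-x^2}/x$, so that $\Gamma=(1+\sigma^2)\|c\|^2\sin^2\gamma$. Dividing (\ref{xonly}) by $x$ and using (\ref{mnu}), we find
\begin{equation}\label{two}
\sigma-\tau\sqrt{h\sigma^2+h-1}\le L_+,\qquad
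\sigma+\tau\sqrt{h\sigma^2+h-1}\ge L_-,
\end{equation}
where $L_+=(1+\tau)|\cot\gamma|$ and $L_-=L_+-2\tau\nu\ge0$. Both left sides increase with $\sigma\ge0$, because $h\ge1$ and $\tau^2h<1$. Solving the two quadratics shows that the allowed range is exactly $\smin\le\sigma\le\smax$, with
\begin{align}
\smax&=\frac{L_++\tau\sqrt{hL_+^2+(h-1)(1-\tau^2h)}}{1-\tau^2h},\label{smax}\\
\smin&=\max\Biggl\{0,\ \frac{L_--\tau\sqrt{hL_-^2+(h-1)(1-\tau^2h)}}{1-\tau^2h}\Biggr\}.\label{smin}
\end{align}

\section{Experimental bounds on rescattering and on $\gamma$}

Consider first $B^+\to K^0\pi^+$, for which $h=h_+\equiv R_K/\tau\kappa^2$. Under (\ref{cond}), Eqs.~(\ref{main}) and (\ref{mnu}) give
\begin{equation*}
\epsilon=\tau\|v\|/\|c\|\le\tau|\cos\gamma|+\tau\sin\gamma\sqrt{h\sigma^2+h-1}.
\end{equation*}
The right side is largest at $\smax$, where the first of Eqs.~(\ref{two}) is an equality. Thus $\epsilon\le\smax\sin\gamma-|\cos\gamma|$, or
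\begin{equation}\label{eps}
\epsilon\le\frac{\tau}{1-\tau^2h}\Bigl[(1+\tau h)|\cos\gamma|+\sqrt{h(1+\tau)^2-(1+\tau h)^2\sin^2\gamma}\,\Bigr].
\end{equation}
This bound is optimal. It is attained when $v/c$ is real and has the sign of $\cos\gamma$.

For the asymmetry, (\ref{region}) implies $|\cA|\le2\tau xb(x)$. Let $\xi=\sqrt h\sin\phi\ge x$ attain the maximum in $b(x)$. Then
\begin{equation*}
2xb(x)\le h\bigl[\nu(1-\cos2\phi)+\sin2\phi\bigr]\le h\bigl(\nu+\sqrt{1+\nu^2}\bigr)=h\tan\frac\omega2 .
\end{equation*}
Hence, with no need for (\ref{cond}),
\begin{equation}\label{linear}
|\cA|\le\frac{R_K}{\kappa^2}\,\tan\frac\omega2 .
\end{equation}
With unbroken $U$-spin, $|\cA|\le R_K$ follows from the relation $\cA=-R_K\cA'$~\cite{F98,G00}. We see that the inequality survives almost unchanged even when that relation fails completely. The optimal limit is the largest $|\cA|$ in (\ref{region}). Under (\ref{cond}), a convenient intermediate bound is
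\begin{equation}\label{M}
|\cA|\le M\equiv2\tau\max_{\smin\le\sigma\le\smax}\frac{\nu+\sqrt{h\sigma^2+h-1}}{1+\sigma^2}.
\end{equation}

A small partner asymmetry $\cA'$ does not help by itself. For $\alpha>90^\circ$, the amplitudes (\ref{partner}) realize the whole allowed region with $\cA'=0$. It does help if the two-body phases $\theta=\arg(g/c)$ and $\theta'=\arg(g'/c')$ are assumed to differ by at most $\Delta\le180^\circ$. From (\ref{amps}),
\begin{equation*}
\cA=\frac{2\tau R_b\sin\gamma}{\Gamma}\,|cg|\sin\theta,\qquad
R_K\cA'=-\frac{2\tau R_b\sin\gamma}{\Gamma}\,|c'g'|\sin\theta' .
\end{equation*}
Use $|\sin\theta-\sin\theta'|\le2\sin(\Delta/2)$ and $R_b|g|\le|v-mc|+(R_b-m)|c|$. With $f=|cg/c'g'|$, we obtain
\begin{equation}\label{phase}
|\cA+fR_K\cA'|\le2\sin\frac\Delta2\Bigl[M+\frac{2\tau(R_b-m)}{\sin\gamma}\Bigr],\qquad 0\le f\le\kappa^{-2}.
\end{equation}
We do not claim that (\ref{M}) or (\ref{phase}) is optimal.

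We turn to $\gamma$, and label $B^+\to K^0\pi^+$ and $B^0\to K^+\pi^-$ by $+$ and $0$. Let $q=|c_0/c_+|$. It differs from unity only through electroweak penguins and isospin violation. By the definition of $x$,
\begin{equation}\label{link}
R\,x_0^2=q^2x_+^2 .
\end{equation}
The condition $D\ge0$ for the neutral mode, which requires no hypothesis, gives
\begin{equation}
x_+^2\le\tilde R\equiv\frac{R}{2q^2}\Bigl(1+\sqrt{1-\cA_0^2}\Bigr).
\end{equation}
Suppose that $\tilde R<1\le h_+\le\tilde R/(1-\tilde R)$ and $\tau^2h_+<1$. Then in either quadrant
\begin{equation}\label{FMnew}
(1+\tau)\,|\cot\gamma|\ \ge\ \sqrt{\frac1{\tilde R}-1}\;-\;\tau\sqrt{\frac{h_+}{\tilde R}-1}\,.
\end{equation}

To see this, assume that (\ref{FMnew}) fails. Then $\cos^2\gamma<1-\tilde R$, so $x_*^2\le h_+\cos^2\gamma<\tilde R$. The inequality $\sqrt{1-x^2}\le a+\tau b(x)$ remains true when $x_+$ is raised to $\max(x_+,x_*)$, since $b$ is constant below $x_*$. The first of Eqs.~(\ref{two}) therefore holds for some $\sigma\ge(1/\tilde R-1)^{1/2}$. Its left side increases with $\sigma$, so (\ref{FMnew}) holds after all, a contradiction. If (\ref{FMnew}) is an equality, then $x_+^2=\tilde R$ and $\cA_+=0$ satisfy (\ref{region}), and (\ref{link}) is solved with $D=0$ in the neutral mode. The excluded interval around $90^\circ$ therefore cannot be enlarged. Equation~(\ref{FMnew}) replaces (\ref{old2}), and has no remainder.

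A stronger bound results if (\ref{hyp}) is also applied to $B^0\to K^+\pi^-$ and its partner $B_s\to K^-\pi^+$. Let $R_s$ be the ratio of the $B_s$ rate to the $B^0$ rate, and let $h_0=R_s/\tau\kappa^2$. For given $q$, a value of $\gamma$ is compatible with $R$, $R_K$, $R_s$, $\cA_+$ and $\cA_0$ if and only if (\ref{link}) has a solution with each mode in its own region (\ref{region}). If only the rates are used, and both pairs obey (\ref{cond}), the optimal lower bound on $R$ is
\begin{equation}\label{both}
R\ \ge\ q^2\,\frac{1+\smin^2(h_0)}{1+\smax^2(h_+)} .
\end{equation}

To illustrate these results we take $\lambda=0.225$, $R_b=0.385$, $R_K=0.055$~\cite{LHCb}, $R=0.89$, $\cA_0=-0.082$~\cite{FJMV} and $R_s=0.30$~\cite{PDG}. The first four rows below use $\gamma=65^\circ$, for which $\omega=92.4^\circ$. The last two use $q=1$ and refer to $\gamma\le90^\circ$.
\begin{center}
\begin{tabular}{lccc}
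\hline
Upper bound on & Equation & $\kappa=1$ & $\kappa=0.8$\\
\hline
$\epsilon$ & (\ref{eps}) & 0.050 & 0.073\\
$|\cA_+|$ & (\ref{linear}) & 0.057 & 0.090\\
$|\cA_+|$ & (\ref{M}) & 0.050 & 0.090\\
$q$ & (\ref{both}) & 1.00 & 1.02\\
$\gamma$ & (\ref{FMnew}) & $72.5^\circ$ & $73.8^\circ$\\
$\gamma$ & (\ref{both}) & $65.0^\circ$ & $70.7^\circ$\\
\hline
\end{tabular}
\end{center}
These entries are the formulas evaluated at rounded central values, and are not confidence limits. The error of $\pm0.04$ on $R$ alone moves the limits on $\gamma$ by several degrees, and those on $q$ by $0.02$. Four comparisons are worth making.

\par\medskip 1.\ With the same data, (\ref{old1}) gives $|\cA_+|<0.106$. Our limit at $\kappa=1$ is half of this, from a hypothesis weaker than $U$-spin. The inequality for $g$ is essential. If only $|c'|=|c|$ and $|u'|=|u|$ are imposed, then real $u'/c'$ and imaginary $u/c$ give $|\cA_+|=0.085$.

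\par\medskip 2.\ By (\ref{eps}), $\epsilon=0.1$ requires $\kappa\le0.62$, and $\epsilon=0.2$ requires $\kappa<0.33$. The larger Regge estimates thus need one of the three $KK$ amplitudes to be strongly suppressed, whatever the strong phases.

\par\medskip 3.\ With rescattering simply neglected, the Fleischer--Mannel limit is $\gamma\le70.5^\circ$. Equation~(\ref{both}) includes rescattering to all orders. It is stronger than this limit at $\kappa=1$, and about equal to it at $\kappa=0.8$. If $\gamma$ is instead taken from tree decays, the same equation bounds the electroweak penguin parameter $q$.

\par\medskip 4.\ LHCb finds $\cA_+=-0.028\pm0.013$ and $\cA'=0.12\pm0.07$~\cite{LHCb}. For this central value of $\cA'$ and $\Delta=20^\circ$, Eq.~(\ref{phase}) gives $-0.024\le\cA_+\le0.017$ at $\kappa=1$, and $-0.041\le\cA_+\le0.031$ at $\kappa=0.8$. The measurement is consistent with both ranges.

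\section{Summary}

We have studied the control of final state interactions in $B\to K\pi$ when $U$-spin is broken. The rate of a $b\to d$ decay is a sum of three squared hadronic amplitudes, weighted by the cotangents of the angles of the unitarity triangle. Because that triangle is at most slightly obtuse, lower bounds on the three amplitudes constrain rescattering almost as well as the full symmetry applied to the same rates. Equation~(\ref{main}) gives the allowed set exactly, for any CKM angles and for two-body or multibody final states. It yields the optimal bounds (\ref{eps}), (\ref{FMnew}) and (\ref{both}), and the asymmetry bound (\ref{linear}).

Two hadronic inputs remain. One is the lower bound $\kappa$, and the other, needed only for $\gamma$, is $q$. Neither a strong phase nor an upper limit on the enhancement of the partner amplitudes is required.

\end{document}
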